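\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}

\title{Halphen Pencils on Rationally Connected Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Bertini--Dolgachev theorem to higher dimensions. If a
pencil of $K$-trivial varieties on a rationally connected $n$-fold has
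a fiber whose multiplicity exceeds a constant depending only on $n$,
then it is a plane Halphen pencil twisted by a fixed $K$-trivial
variety. On rationally connected threefolds, the pencils that are not
of this form make up finitely many families up to birational
equivalence.

\medskip\noindent
Mathematics Subject Classification. 14E07, 14D06, 14E30, 14J32, 14J45.

\medskip\noindent
Keywords. Birational rigidity, Canonical bundle formula, Halphen
pencil, Multiple fiber, Rationally connected variety.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction.}

We work over $\CC$. Varieties are normal and projective unless we say
otherwise.

\section{Introduction.}

Blow up nine points of a smooth cubic curve in $\PP^2$. If the normal
bundle of the proper transform of the cubic has finite order $k$, then
$|-kK|$ is a base-point-free pencil of curves of genus one, and the
cubic is a fiber of multiplicity $k$. The corresponding pencil of
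curves of degree $3k$ in $\PP^2$ is a \emph{plane Halphen pencil of
index $k$}. As usual, the same name is used when the cubic degenerates
or the points become infinitely near.

\begin{theorem}[\cite{Ber}, \cite{Do}]\label{thm:BD}
Every pencil of curves of geometric genus one on a rational surface is
birationally equivalent to a plane Halphen pencil.
\end{theorem}

We call a variety \emph{$K$-trivial} if its singularities are
canonical and its canonical class is torsion.

\begin{definition}
A pencil without fixed components is a \emph{Halphen pencil} if its
general member is irreducible and birational to a $K$-trivial variety.
\end{definition}

On varieties of dimension at most four this says that the general
member has Kodaira dimension zero, which is the definition of Cheltsov
and Park \cite{CP}. In general the two conditions are equivalent by
the existence of good minimal models, announced in \cite{OA2}. We do
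not use that result.

The problem raised in \cite{CP} is to find the analogue of
Theorem~\ref{thm:BD} for Fano varieties. It is solved there for
general members of the $95$ families of weighted Fano threefold
hypersurfaces, extending work of Ryder \cite{Ry}, and in \cite{CK} for
all smooth quartic threefolds. These varieties are birationally rigid,
and the proofs go case by case. The outcome is unlike that for the
plane. Each pencil in \cite{CP} is a pencil of K3 surfaces in $|-kK|$
with $k\leq 8$, so there is no infinite series.

In this article we treat all rationally connected varieties at once,
projective spaces included, and we find where the infinite series come
from.

Let $\M$ be a Halphen pencil on a rationally connected variety $X$ of
dimension $n\geq 3$. Resolve it to a morphism $W\to\PP^1$ with $W$
smooth. The \emph{multiplicity} $m_p$ of $\M$ at $p\in\PP^1$ is the
greatest common divisor of the multiplicities of the components of the
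fiber over $p$. Let $Y\to\PP^1$ be a relative minimal model of $W$,
with general fiber $F$. Then
$$
-K_Y\sim_\QQ aF
$$
for a positive rational number $a$, and we call $1/a$ the
\emph{degree} of $\M$. Multiplicities and degree are birational
invariants of the pair $(X,\M)$. For a plane Halphen pencil, both the
largest multiplicity and the degree equal the index.

\begin{definition}\label{def:twisted}
The pencil $\M$ is a \emph{twisted plane Halphen pencil of index $k$}
if there are a birationally ruled surface $S$, a $K$-trivial variety
$Z$, a finite group $G$ acting faithfully on each of them, and
birational maps
$$
X\dasharrow (S\times Z)/G,\qquad S/G\dasharrow\PP^2,
$$
such that $\M$ is the pull-back of a plane Halphen pencil of index $k$
by the induced map $X\dasharrow\PP^2$.
\end{definition}

The two examples below show that such pencils occur with unbounded
multiplicity, on rational and on irrational varieties. Let $\zeta$ be
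a primitive cube root of unity.

\begin{example}\label{ex:space}
Let $G=\ZZ/3$ act on $\PP^2$ by $\mathrm{diag}(1,\zeta,\zeta^2)$. It
acts by translations on the Fermat cubic $C$. For any $k$ we can
choose three orbits in $C$ that define a plane Halphen pencil of index
$k$. Let $S$ be their blow up. Let $Z$ be the cyclic triple cover of
$(\PP^1)^{n-2}$ branched along a smooth divisor of multidegree
$(3,\ldots,3)$, so that $K_Z\sim0$. The quotient $(S\times Z)/G$ is
rational, because the action on $\PP^2$ is linear. The group $G$ has
only three fixed points on $S$, and none lies on $C$. Hence the
general member of the induced pencil is $S_t\times Z$ or a free
quotient of it, where $S_t$ is a general fiber of $S$, and the fiber
$(C\times Z)/G$ has multiplicity $k$ or $3k$. So $\PP^n$ carries
Halphen pencils with arbitrarily large multiplicities.
\end{example}

\begin{example}\label{ex:cubic}
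Let $S_0$ be a smooth cubic surface $w^3=h(x,y,z)$, with $G=\ZZ/3$
acting on $w$, and let $k$ be prime to $3$. Blow up three points of
the curve $w=0$ so that its normal bundle gets order $k$. The
resulting elliptic pencil is spanned by $w^k$ and a $G$-eigenvector,
which is a form $g(x,y,z)$ of degree $k$. Let $Z$ be the curve
$s^3=u^3+v^3$, with $G$ acting on $s$. Then $(S_0\times Z)/G$ is
birational to the smooth cubic threefold $h(x,y,z)=u^3+v^3$. On this
threefold, $h^k$ and $g^3$ span a pencil of surfaces birational to
products of two elliptic curves. One of its multiplicities is
divisible by $k$.
\end{example}

Our main result says that large multiple fibers arise in no other way.

\begin{theorem}\label{thm:main}
For every $n\geq3$ there is a number $N=N(n)$ with the following
property. If a Halphen pencil on a rationally connected $n$-fold has a
fiber of multiplicity $m>N$, then it is a twisted plane Halphen pencil
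of some index $k$ with $k\mid m$ and $m/k\leq N$.
\end{theorem}

A set of pencils is \emph{birationally bounded} if each of them is
birationally equivalent to a member of one finite type family of pairs
consisting of a variety and a pencil on it.

\begin{theorem}\label{thm:finite}
The Halphen pencils on rationally connected threefolds that are not
twisted plane Halphen pencils have bounded degree and are birationally
bounded. For each $n$ and $r$, the same is true in dimension $n$ for
the pencils such that $rK_Y$ is Cartier.
\end{theorem}

Recall that a Fano variety is \emph{birationally solid} if it is not
birational to a Mori fiber space with base of positive dimension.
Birationally rigid Fano varieties are birationally solid.

\begin{corollary}\label{cor:main}
The following hold.
\begin{enumerate}
\item A Halphen pencil of sufficiently large degree on a rationally
connected threefold is a pencil of surfaces birational to abelian or
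bielliptic surfaces.
\item Every Halphen pencil on a birationally solid Fano variety of
dimension $n\geq3$ has all multiplicities at most $N(n)$.
\item There is an absolute constant $N_0$ such that, for every Halphen
pencil $\M$ on every birationally rigid Fano threefold $X$, some
$\sigma\in\mathrm{Bir}(X)$ satisfies $\sigma(\M)\sim_\QQ-\lambda K_X$
with $\lambda\leq N_0$.
\end{enumerate}
\end{corollary}

Thus the absence of infinite series in \cite{CP} is a general
consequence of birational rigidity.

The closest earlier results concern the variety $Y$. It is bounded in
codimension one by \cite{BDS} for $n=3$ and by Birkar \cite{Bir} for
all $n$. This does not bound the pencil, as the plane already shows.
The boundedness theorem of F.~Xu \cite{XuF} requires a Kawamata log
terminal complement of fixed index, and so it does not apply to
pencils of unbounded degree. Multiple fibers of fibrations with
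$K$-trivial total space are studied in \cite{KOS}.

The proof has two halves. Theorem~\ref{thm:split} shows that $\M$ is
twisted whenever one fiber supports a strictly log canonical
anticanonical boundary and has positive first Betti number. It is an
algebraic counterpart, for singular varieties, of the holonomy
splitting of asymptotically cylindrical Calabi--Yau manifolds in
\cite{HHN}. Proposition~\ref{prop:large} then shows that a fiber of
large multiplicity has both properties.

The constants are not effective. For $n\geq5$, the proof uses the
index theorem of the recent preprints \cite{OA1} and \cite{UI}. It
enters only in Lemma~\ref{lem:den}, and Remark~\ref{rem:FM} says what
remains without it. For $n\geq4$ we do not remove the number $r$ from
Theorem~\ref{thm:finite}.

\section{Preliminaries.}

We collect the principal results that we quote.

\begin{theorem}[{\cite[Theorem 1.6]{Bir}}]\label{thm:Birkar}
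For each $n$ there is a bounded family of varieties such that every
rationally connected $n$-fold with terminal singularities and nef
anticanonical divisor is isomorphic in codimension one to one of its
members.
\end{theorem}

\begin{theorem}\label{thm:index}
For each $n$ and each finite set $\Phi\subset\QQ\cap[0,1]$ there is an
integer $d>0$ such that $d(K_E+B)\sim0$ for every connected projective
semi-log canonical pair $(E,B)$ of dimension $n-1$ with coefficients
in $\Phi$ and $K_E+B\sim_\QQ0$.
\end{theorem}

\begin{proof}
See \cite{JL} and the references there for $n\leq4$, and \cite{OA1} or
\cite{UI} in general.
\end{proof}

\begin{theorem}[{\cite[Theorem 8.3]{Ka}, \cite{XuJ}}]\label{thm:Kaw}
The Albanese map of a $K$-trivial variety $Z$ is a surjective morphism
with connected fibers, and $\mathrm{Aut}^0(Z)$ is an abelian variety
of dimension $h^1(\OO_Z)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 0.2]{Am04}, \cite[Theorem 3.3]{Am05}}]
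\label{thm:Ambro}
Let $g\colon W\to V$ be a surjective morphism with connected fibers
between smooth varieties, and let $\Delta$ be a $\QQ$-divisor with
$K_W+\Delta\sim_\QQ0$. Assume that the generic fiber of $(W,\Delta)$
is the crepant pull-back of a $K$-trivial variety $Z_\eta$ over
$\CC(V)$. For a prime divisor $P\subset V$, let $\gamma_P$ be the log
canonical threshold of $g^*P$ with respect to $(W,\Delta)$ over the
generic point of $P$. Put
$$
B=\sum_P(1-\gamma_P)P,\qquad M=-(K_V+B).
$$
On every sufficiently high birational model $V$, the divisor $M$ is
nef. If it is numerically trivial, then $Z_\eta$ becomes isomorphic to
a constant variety over a finite extension of $\CC(V)$.
\end{theorem}

The next statement is Fujita's decomposition.

\begin{theorem}[{\cite[\S4]{Ko87}, see also \cite{VZ}}]
\label{thm:Fujita}
Let $\E$ be the canonical extension, to a smooth projective curve, of
the Hodge bundle $F^1$ of a polarized integral variation of Hodge
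structures of weight one with unipotent local monodromies. Then
$\E=\mathcal{A}\oplus\mathcal{U}$, where $\mathcal{A}$ is ample and
$\mathcal{U}$ is the unitary flat bundle spanned by the largest local
subsystem $\mathbb{U}$ contained in $F^1$.
\end{theorem}

We also use Deligne's theorems on semisimplicity and on global
invariant cycles \cite{De}.

\section{Set-up.}

Let $\M$ be a Halphen pencil on a rationally connected $n$-fold $X$.
We fix the following notation.

\begin{itemize}
\item $W\to\PP^1$ is a smooth model, and $W_p$ is its fiber over $p$.
\item $f\colon Y\to\PP^1$ is a relative good minimal model. It exists
by \cite[Theorem~2.12]{HX}, and it is $\QQ$-factorial and terminal.
\item $F_p=f^*p$, and $F$ is a general fiber.
\item $-K_Y\sim_\QQ aF$. Here $a>0$, because $Y$ is uniruled.
\item $c_p\in(0,1]$ is the log canonical threshold of $F_p$ on $Y$.
Clearly $c_p\leq1/m_p$.
\item $\Gamma_p=H_1(W_p,\ZZ)$.
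\end{itemize}

The canonical bundle formula \cite{FM} gives
\begin{equation}\label{eq:cbf}
a=2-\mu-\sum_{q\in\PP^1}(1-c_q),
\end{equation}
where $\mu\geq0$ is the degree of the moduli part. We put
\begin{equation}\label{eq:defect}
\delta_p=c_p-a=\mu+\sum_{q\ne p}(1-c_q)-1.
\end{equation}
Thus $\delta_p=0$ means that $K_Y+c_pF_p\sim_\QQ0$.

\begin{lemma}\label{lem:top}
The group $\Gamma_p$ does not depend on $W$. For $t$ close to $p$,
there is an exact sequence
$$
H_1(W_t,\ZZ)\longrightarrow\Gamma_p\longrightarrow\ZZ/m_p
\longrightarrow0,
$$
whose first map factors through the coinvariants of the monodromy
around $p$.
\end{lemma}

\begin{proof}
The preimage of a small disc about $p$ retracts to $W_p$, and its
fundamental group is a bimeromorphic invariant. The first homology of
the preimage of the punctured disc is an extension of $\ZZ$ by the
coinvariants. We get $\Gamma_p$ by dividing it by the small loops
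around the components of $W_p$, and the image of such a loop in $\ZZ$
is the multiplicity of the component.
\end{proof}

\begin{lemma}\label{lem:dlt}
For each $p$ there is a $\QQ$-factorial birational model
$Y^p\to\PP^1$, with reduced fiber $E$ over $p$, such that $(Y^p,E)$ is
dlt, is terminal outside $E$, and is crepant birational to
$(Y,c_pF_p)$.
\end{lemma}

\begin{proof}
Choose $W$ so that the reduced fiber $E_W$ has simple normal
crossings. For small $\epsilon>0$ the pair $(W,E_W-\epsilon W_p)$ is
klt, and it has the same minimal model program over $\PP^1$ as
$(W,E_W)$. By \cite{HX}, a program with scaling ends with a dlt pair
$(Y^p,E)$ such that $K_{Y^p}+E\sim_\QQ0$ over $\PP^1$. On a common
resolution, the pull-backs of $K_{Y^p}+E$ and $K_Y$ agree away from
$p$, since minimal models are crepant to each other. So they differ by
$c$ times the fiber over $p$, for some $c$. Then $(Y,cF_p)$ is log
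canonical and has a log canonical place, whence $c=c_p$.
\end{proof}

\begin{lemma}\label{lem:den}
There is an integer $d=d(n)$ such that $d\mu\in\ZZ$ and
$d(K_Y+c_pF_p)\sim0$ near $F_p$ for every $p$.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem:dlt}, the pair $(E,\mathrm{Diff}_E)$
is connected and semi-log canonical, and its log canonical class is
torsion. Its coefficients are standard, so they lie in a finite set
depending only on $n$ by \cite[Theorem 1.5]{HMX}. By
Theorem~\ref{thm:index} there is an even $d=d(n)$ with
$d(K_E+\mathrm{Diff}_E)\sim0$ and $dK_F\sim0$.

Let $\omega$ be a rational $d$-canonical form whose divisor on $Y$ is
vertical. Near $E$ we have
$\mathrm{div}(\omega)+dE=\nu_p\,\mathrm{div}(t)$, where $t$ is a
coordinate at $p$ and $\nu_p\in\QQ$. Let $l$ be the denominator of
$\nu_p$. It divides all multiplicities of the fiber of $Y^p$.
Therefore the normalized base change $s^l=t$ is a cyclic cover
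$(\tilde Y,\tilde E)$ of a neighborhood of $E$ that is \'etale in
codimension one. In particular it is dlt, and $\tilde E$ is connected,
reduced and $S_2$. The form $\omega s^{-l\nu_p}$ generates
$d(K_{\tilde Y}+\tilde E)$, and the Galois group acts on it by a
faithful character. Its residue generates
$d(K_{\tilde E}+\mathrm{Diff}_{\tilde E})$. The pull-back of a
generator from $E$ is an invariant generator of the same line bundle.
The two are proportional, so $l=1$.

Thus every $\nu_p$ is an integer. On $Y$ we have
$\mathrm{div}(\omega)=\sum_p(\nu_p-dc_p)F_p$, which gives the second
assertion. Comparison with \eqref{eq:cbf} gives
$d\mu=2d+\sum_p(\nu_p-d)$.
\end{proof}

\begin{remark}\label{rem:FM}
By \cite[Theorem 3.1]{FM}, Lemma~\ref{lem:den} also holds with $d$
depending on the order of $K_F$ and on the middle Betti number of a
smooth model of the canonical cover of $F$. Without
Theorem~\ref{thm:index}, all our results hold with constants that
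depend on these two numbers as well.
\end{remark}

\part{Halphen pencils that split.}

This part is devoted to the following criterion. Its proof does not
use Theorems~\ref{thm:Birkar} and~\ref{thm:index}.

\section{Case of abelian fibers.}

\begin{theorem}\label{thm:split}
Suppose that $\delta_p=0$ and that $\Gamma_p$ is infinite. Then $\M$
is a twisted plane Halphen pencil of some index $k$ with $k\mid m_p$
and $m_p/k\leq|\mathrm{Tors}\,\Gamma_p|$.
\end{theorem}

The plane pencil will be found inside the Albanese variety of the
generic fiber. So we assume in this section that the generic fiber of
$W\to\PP^1$ is a torsor under an abelian variety $A$. The case
$\dim W=2$ is allowed.

Let $\mathbb{V}$ be the local system of the spaces $H^1(W_t,\CC)$ on
an open subset of $\PP^1$. Since $W$ is rationally connected, the
theorem on invariant cycles shows that
\begin{equation}\label{eq:noinv}
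\text{$\mathbb{V}$ has no invariants, and $\Lambda^2\mathbb{V}$ has no
invariants of type $(2,0)$.}
\end{equation}

Choose a Galois cover $\rho\colon C\to\PP^1$ over which the family has
a semistable model $W_C$. We divide all degrees on $C$ by $\deg\rho$.
The canonical extension $\E$ of the Hodge bundle is the direct image
of the sheaf of relative logarithmic $1$-forms on $W_C$, and $\det\E$
is the direct image of $\omega_{W_C/C}$ (\cite{St}). Hence
$\mu=\deg\E$.

Let $t$ be a coordinate at a point $q\in\PP^1$. Diagonalizing the
action of the inertia group, we get a local frame of $\E$ over $q$ of
the form
$$
t^{\theta_{q,j}}\alpha_{q,j},\qquad 0\leq\theta_{q,j}<1,\qquad
j=1,\ldots,\dim A,
$$
where the $\alpha_{q,j}$ are single-valued meromorphic sections of the
Hodge bundle near $q$. We call the $\theta_{q,j}$ the exponents at
$q$, and we put $\theta_q=\max_j\theta_{q,j}$. The eigenvalues of the
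monodromy of $\mathbb{V}$ around $q$ are the numbers
$\exp(\pm2\pi i\theta_{q,j})$.

\begin{lemma}\label{lem:local}
Let $J$ be a set of indices with $\theta:=\sum_{j\in J}\theta_{q,j}<1$.
Then $1-c_q\geq\theta$. In particular, $1-c_q\geq\theta_q$.
\end{lemma}

\begin{proof}
Consider the multivalued form
$$
\Omega_0=\frac{dt}{t}\wedge\bigwedge_j t^{\theta_{q,j}}\alpha_{q,j}.
$$
For a prime divisor $Q$ over $q$ on a smooth model, let $w(Q)$ be the
order of $\Omega_0$ along $Q$ as a logarithmic form. On $W_C$ the form
$\Omega_0$ is logarithmic, and it has a pole along some component of
the fiber. So $w\geq0$, and $w$ takes the value $0$. The log
discrepancy function of $(Y,c_qF_q)$ has the same two properties, and
it differs from $w$ by a multiple of $Q\mapsto\mathrm{ord}_Q(t)$.
Hence the two functions coincide.

Now let $Q$ be a component of $F_q$, of multiplicity $e$. Then
$w(Q)=1-c_qe$. Let $k_j\in\ZZ$ be the order of $\alpha_{q,j}$ along
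$Q$ as a relative logarithmic $1$-form. At the generic point of $Q$
the sheaf of such forms commutes with normalized base change, and
logarithmic forms on $W_C$ stay logarithmic on every higher model.
Therefore $k_j+e\theta_{q,j}\geq0$ for all $j$. With
$k=\sum_{j\in J}k_j$ we obtain
$$
1-c_qe=w(Q)\geq\sum_j(k_j+e\theta_{q,j})\geq k+e\theta\geq0.
$$
The integer $k$ satisfies $k\geq-e\theta>-e$, so $k\geq1-e$. Thus
$c_qe\leq e-e\theta$.
\end{proof}

\begin{proposition}\label{prop:ab}
Suppose that $\delta_p\leq0$ and that $1$ is an eigenvalue of the
monodromy of $\mathbb{V}$ around $p$. Then the generalized eigenspace
of $1$ is the first cohomology of an elliptic curve over $\CC(\PP^1)$
that is a quotient of $A$ by an abelian subvariety.
\end{proposition}

\begin{proof}
Let $\nu\geq1$ be the number of zero exponents at $p$. The generalized
eigenspace has dimension $2\nu$. We have to show that $\nu=1$ and that
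$\mathbb{V}$ contains a rational subvariation of rank two with
unipotent monodromy around $p$. Write $\E=\mathcal{A}\oplus\mathcal{U}$
as in Theorem~\ref{thm:Fujita}. The local system $\mathbb{U}$ is
Galois invariant, so we regard it as a subsystem of $\mathbb{V}$.

Let $\E^+$ be the vector bundle on $\PP^1$ with local frames
$\alpha_{q,j}$. Then $\E\subset\rho^*\E^+$. A nonzero map
$\E^+\to\OO_{\PP^1}$ would give a nonzero Galois invariant map
$\E\to\OO_C$. The latter would vanish on $\mathcal{A}$ and be flat on
$\mathcal{U}$, contrary to \eqref{eq:noinv}. Hence all summands of
$\E^+$ have positive degree, and $\E^+(-p)$ is globally generated.

Take an index $j$ with $\theta_{p,j}=0$ and a coordinate $t$ at $p$.
There is a global section $\alpha$ of $\E^+$ with
$\alpha\equiv t\alpha_{p,j}$ modulo $t^2\E^+$. Let $L\subset\E$ be the
line subbundle that it spans. The section $\alpha/t$ generates $L$
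over $p$. Over a point $q\ne p$, the section $\alpha$ has a pole of
order at most $\theta_q$. Thus
$\deg L\geq1-\sum_{q\ne p}\theta_q$. The bundle $\E/L$ is nef, so
\eqref{eq:defect} and Lemma~\ref{lem:local} give
$$
0\geq\delta_p=\deg\E+\sum_{q\ne p}(1-c_q)-1
\geq\deg L+\sum_{q\ne p}\theta_q-1\geq0.
$$
All of these are therefore equalities. That is, $\deg(\E/L)=0$, and
for every $q\ne p$ we have $1-c_q=\theta_q$ and $L$ has exponent
$\theta_q$ at $q$. An ample bundle has no nonzero map to a nef bundle
of degree zero, so $\mathcal{A}\subset L$. The line subbundles $L$
obtained from the $\nu$ possible indices $j$ are independent over $p$.

\smallskip
\emph{Case $\mathcal{A}\ne0$.} Then $L=\mathcal{A}$ for every choice of
$j$, so $\nu=1$. Let $\mathbb{L}$ be the orthogonal complement of
$\mathbb{U}\oplus\overline{\mathbb{U}}$ in $\mathbb{V}$. It is a real
subvariation of rank two. Its Hodge bundle is isomorphic to $L$, so
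its monodromy around $p$ is unipotent, and it is not unitary. It is
irreducible, because rank one summands of a polarized variation are
unitary. Hence its monodromy group is a nonabelian subgroup of
$\mathrm{SL}_2$, and it is the only irreducible summand of
$\mathbb{V}$ that is not unitary.

As in \cite{VZ}, we look at a conjugate $\mathbb{L}'$ of $\mathbb{L}$
under $\mathrm{Aut}(\CC)$. It is irreducible and occurs in
$\mathbb{V}$ once. Suppose that $\mathbb{L}'\ne\mathbb{L}$. Then its
monodromy lies in $\mathrm{SU}(2)$, so $\mathbb{L}'$ is isomorphic,
and hence equal, to its complex conjugate. Its monodromy then lies in
a compact subgroup of $\mathrm{SL}_2(\mathbb{R})$. Such a group is
abelian, which is a contradiction. So $\mathbb{L}$ is defined over
$\QQ$, as required.

\smallskip
\emph{Case $\mathcal{A}=0$.} Now
$\mathbb{V}=\mathbb{U}\oplus\overline{\mathbb{U}}$ and $\deg L=0$, so
$L$ is flat and $\sum_{q\ne p}\theta_q=1$. Thus $L$ is spanned by a
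rank one subsystem $\chi\subset\mathbb{U}$ with trivial monodromy
around $p$.

Let $\chi'\subset\mathbb{U}$ be any rank one subsystem with trivial
monodromy around $p$. The sum of its exponents is an integer, which is
positive by \eqref{eq:noinv}. Its exponent at $q$ is at most
$\theta_q$. So these exponents equal $\theta_q$, and $\chi'\cong\chi$.
It follows that $\chi$ occurs in $\mathbb{U}$ exactly $\nu$ times. It
also follows that every conjugate of $\chi$ under $\mathrm{Aut}(\CC)$
is $\chi$ or $\chi^{-1}$, because the conjugate or its inverse occurs
in $\mathbb{U}$. Therefore the isotypic components of $\chi$ and
$\chi^{-1}$ span a rational subvariation of rank $2\nu$.

Suppose that $\nu\geq2$. If $0<\theta_q<\frac12$ for some $q\ne p$,
then Lemma~\ref{lem:local} gives $1-c_q\geq2\theta_q$, whereas
$1-c_q=\theta_q$. Otherwise $\chi$ has exactly two nonzero exponents,
both equal to $\frac12$. Then $\chi^2$ is trivial, and
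$\Lambda^2\mathbb{U}$ has an invariant, contrary to \eqref{eq:noinv}.
Hence $\nu=1$.
\end{proof}

\section{General case.}

We return to the assumptions of Theorem~\ref{thm:split}. Let $(Y^p,E)$
be the pair of Lemma~\ref{lem:dlt}. Since $\delta_p=0$, we have
$K_{Y^p}+E\sim_\QQ0$. By Lemma~\ref{lem:top}, the monodromy around $p$
fixes a nonzero vector of $H^1(W_t,\QQ)$. In particular, the Albanese
variety $A$ of the generic fiber of $Y^p$ is not zero.

Let $A'\ne0$ be a quotient of $A$ by an abelian subvariety. The
Albanese torsor induces a torsor under $A'$. Let $V\to\PP^1$ be a
smooth model of this torsor whose reduced fiber $E_V$ over $p$ has
simple normal crossings. By Theorem~\ref{thm:Kaw}, the map
$Y^p\dasharrow V$ is dominant, and its generic fiber $Z_\eta$ is a
geometrically irreducible $K$-trivial variety. The variety $V$ is
rationally connected, and $V\to\PP^1$ is a Halphen pencil. We write
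$\delta_p(V)$ and $\Gamma_p(V)$ for its invariants.

A divisorial valuation of $\CC(X)$ restricts to a trivial or a
divisorial valuation of $\CC(V)$. So, after blowing up $V$, we may
assume that no prime divisor of $Y^p$ is mapped into a subset of
codimension two. Further blow ups preserve this property. Choose $W$
with morphisms $\pi\colon W\to Y^p$ and $g\colon W\to V$, and put
$K_W+\Delta=\pi^*(K_{Y^p}+E)$. Let $B$ and $M$ be as in
Theorem~\ref{thm:Ambro}. We take $V$ high enough for that theorem to
apply.

We call a prime divisor of $V$ \emph{hidden} if it is not dominated by
a prime divisor of $Y^p$.

\begin{lemma}\label{lem:hidden}
Let $D$ be an effective $\QQ$-divisor on $V$ with hidden components.
If $D\sim_\QQ D'+D''$, where $D'$ is effective and $D''$ is nef, then
$D'=D$.
\end{lemma}

\begin{proof}
By the choice of $V$, the divisor $g^*D$ is $\pi$-exceptional.
Intersecting with $(\pi^*H)^{n-1}$ for an ample divisor $H$ on $Y^p$,
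we see that $g^*D'$ is $\pi$-exceptional too. So $g^*(D-D')$ is nef
and exceptional. By the negativity lemma its negative is effective,
and hence it is zero.
\end{proof}

\begin{lemma}\label{lem:descent}
We have $\delta_p(V)\leq0$. If $\delta_p(V)=0$, then $M\sim_\QQ0$ and
$$
B=E_V-R,\qquad K_V+E_V\sim_\QQ R,
$$
where $R$ is effective with hidden components.
\end{lemma}

\begin{proof}
Let $P\subset V$ be a prime divisor dominated by a prime divisor
$Q\subset Y^p$. The log discrepancy of $Q$ is $0$ if $P\subset E_V$
and $1$ otherwise, and $\gamma_P$ is at most this number. Hence, if we
write $B-E_V=B^+-R$ with $B^+$ and $R$ effective and without common
components, then the components of $R$ are hidden.

Suppose that $\delta_p(V)\geq0$. Applying Lemma~\ref{lem:dlt} to $V$,
we get $K_V+E_V\sim_\QQ R'+\delta_p(V)V_t$, where $R'$ is effective
and $V_t$ is a general fiber. Then
$$
R\sim_\QQ\big(R'+\delta_p(V)V_t+B^+\big)+M.
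$$
By Lemma~\ref{lem:hidden}, the divisor in parentheses equals $R$. So
$M\sim_\QQ0$ and $B^+=0$. Since $V_t$ is not hidden, we also get
$\delta_p(V)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We first take $A'=A$. Lemma~\ref{lem:descent} allows us to apply
Proposition~\ref{prop:ab} to $V$. From now on, let $A'$ be the
elliptic curve that it provides.

Then $V$ is a rational elliptic surface. By Theorem~\ref{thm:BD}, it
comes from a plane Halphen pencil of some index $k$. The monodromy
around $p$ is unipotent. So the fiber over $p$ of the relatively
minimal model has type ${}_l\mathrm{I}_b$ with $b\geq0$ and
$l\in\{1,k\}$. Thus $\delta_p(V)=\frac1l-\frac1k\geq0$. By
Lemma~\ref{lem:descent} we have $l=k$ and $M\sim_\QQ0$.

By Theorem~\ref{thm:Ambro}, the variety $Z_\eta$ becomes isomorphic to
a constant $K$-trivial variety $Z$ over a finite extension of
$\CC(V)$. Fix an ample line bundle $\mathcal{L}$ on $Z_\eta$, and let
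$\mathcal{L}_0$ be a line bundle on $Z$ in the corresponding
N\'eron--Severi class. The group $\mathrm{Aut}(Z,\mathcal{L}_0)$ is
linear algebraic, and hence finite by Theorem~\ref{thm:Kaw}. The same
theorem then shows that
$\sigma\mapsto\sigma^*\mathcal{L}_0\otimes\mathcal{L}_0^{-1}$ is an
isogeny $\mathrm{Aut}^0(Z)\to\mathrm{Pic}^0(Z)$. Therefore
$(Z_\eta,\mathcal{L})$ is a form of $(Z,\mathcal{L}_0)$. It is given
by a homomorphism from the absolute Galois group of $\CC(V)$ onto a
subgroup $G$ of $\mathrm{Aut}(Z,\mathcal{L}_0)$. Let $S$ be a smooth
equivariant model of the corresponding Galois extension. Then $X$ is
birational to $(S\times Z)/G$, and $S/G$ is birational to $V$.

We claim that every branch curve of $S\dasharrow V$ outside $E_V$ is
hidden. Let $P\not\subset E_V$ be a curve with local equation $x$ that
is dominated by a prime divisor $Q\subset Y^p$. By
Lemma~\ref{lem:descent} we have $\gamma_P=1$. This number is the
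minimum, over the divisors $Q'$ dominating $P$, of the ratio of the log
discrepancy of $Q'$ to $\mathrm{ord}_{Q'}(x)$. Since $Q$ has log
discrepancy $1$, it attains the minimum, and $\mathrm{ord}_Q(x)=1$.
The ratio does not change under crepant pull-back to a finite cover.
Let $\tilde P\subset S$ be a curve over $P$. Over the generic point of
$\tilde P$, the crepant boundary on $S\times Z$ is a multiple of
$\tilde P\times Z$, and the pair $(S\times Z,\tilde P\times Z)$ is
plt. So $\tilde P\times Z$ is the only divisor over $\tilde P$ that
attains the minimum, and $Q$ is its image. As $G$ acts faithfully on
$Z$, the quotient map is unramified along $\tilde P\times Z$. Thus
$\mathrm{ord}_{\tilde P}(x)=\mathrm{ord}_Q(x)=1$, which proves the
claim.

Suppose that $S$ is not birationally ruled. Then it carries a nonzero
$G$-invariant regular $s$-canonical form for some $s>0$. This descends
to a rational form $\eta$ on $V$, whose poles lie on the branch curves
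and have order less than $s$. Let $\Sigma$ be the sum of the hidden
branch curves. Lemmas~\ref{lem:hidden} and~\ref{lem:descent} give
$$
\tfrac1s\,\mathrm{div}(\eta)+E_V+\Sigma=R+\Sigma .
$$
A component of $E$ dominates a component of $E_V$, and the latter is
not in the support of $R$. Along it, $\eta$ has a pole of order $s$.
This contradiction shows that $\M$ is a twisted plane Halphen pencil
of index $k$.

Finally, we compare the sequences of Lemma~\ref{lem:top} for $W$ and
$V$. The map $g$ has connected fibers, so the maps
$H_1(W_t,\ZZ)\to H_1(V_t,\ZZ)$ and $\Gamma_p\to\Gamma_p(V)$ are
surjective. By Proposition~\ref{prop:ab}, all invariants of the
monodromy around $p$ in $H^1(W_t,\QQ)$ come from $H^1(V_t,\QQ)$. For a
fiber of type ${}_k\mathrm{I}_b$, their dimension is the rank of
$\Gamma_p(V)$. Hence the kernel of $\Gamma_p\to\Gamma_p(V)$ is finite.
It surjects onto the kernel of the surjection $\ZZ/m_p\to\ZZ/k$. So
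$k\mid m_p$ and $m_p/k\leq|\mathrm{Tors}\,\Gamma_p|$.
\end{proof}

\part{Halphen pencils of large degree.}

\section{Polar divisors.}

On the bounded models given by Theorem~\ref{thm:Birkar} the pencil may
have base points, so its fibers cannot be seen directly. We recover
$\Gamma_p$ from the poles of a volume form. The use of weak
factorization follows the treatment of dual complexes in \cite{dFKX}.

Suppose that $\delta_p=0$. Then there is a rational $s$-canonical form
$\Omega$, for some $s>0$, whose divisor on $Y$ is $-sc_pF_p$. We call
a smooth birational model $W$ of $X$ \emph{good} if
$\Delta_W=-\frac1s\mathrm{div}_W(\Omega)$ has simple normal crossing
support. A good model need not have a morphism to $\PP^1$. The
coefficients of $\Delta_W$ are at most $1$. Let $T_W$ be the union of
the components with coefficient $1$.

\begin{lemma}\label{lem:inv}
The group $H_1(T_W,\ZZ)$ is the same for all good models $W$.
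\end{lemma}

\begin{proof}
By principalization and weak factorization \cite[Theorem~0.3.1]{AKMW},
it suffices to treat a blow up $W'\to W$ whose center is smooth and
connected, has codimension $c\geq2$, and has normal crossings with
$\Delta_W$. The exceptional divisor has coefficient $1$ exactly when
the center lies on $c$ components of $T_W$. In that case $T_{W'}$ is
the preimage of $T_W$, and otherwise it is the proper transform. So
each fiber of $T_{W'}\to T_W$ is a point, or $\PP^{c-1}$, or a union
of at most $c-1$ coordinate hyperplanes in $\PP^{c-1}$. All of these
are connected and simply connected. By the Leray spectral sequence,
$T_W$ and $T_{W'}$ have the same $H^1$ with coefficients in any
abelian group, and hence the same $H_1$.
\end{proof}

\begin{lemma}\label{lem:tors}
For every good model $W$ we have
$|\mathrm{Tors}\,\Gamma_p|\leq|\mathrm{Tors}\,H_1(T_W,\ZZ)|$.
\end{lemma}

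\begin{proof}
By Lemma~\ref{lem:inv}, we may take for $W$ a log resolution $\pi$ of
the dlt pair $(Y^p,E)$ that is an isomorphism over its simple normal
crossing locus. Then $T=T_W$ is the proper transform of $E$. Since
$Y^p$ is klt, Takayama's theorem \cite{Ta}, applied over a small disc,
gives $\Gamma_p=H_1(E,\ZZ)$.

We have $R\pi_*\OO_W=\OO_{Y^p}$ and
$R\pi_*\OO_W(-T)=\OO_{Y^p}(-E)$ by \cite[Theorem~2.87]{Ko13}. Thus
$R\pi_*\OO_T=\OO_E$. In particular $T\to E$ has connected fibers, so
$H_1(T,\ZZ)\to H_1(E,\ZZ)$ is surjective. The exponential sequence
embeds $R^1\pi_*\ZZ_T$ in $R^1\pi_*\OO_T=0$, so the two groups have
the same rank. The kernel is therefore finite, and torsion maps onto
torsion.
\end{proof}

\section{Boundedness.}

All constants in this section depend only on $n$. By
Theorem~\ref{thm:Birkar}, the variety $Y$ is isomorphic in codimension
one to a member $Y'$ of a bounded family of embedded normal varieties.
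For a Weil divisor $D$ on $Y$, let $\deg D$ be the degree of its proper
transform on $Y'$. There is a constant $\kappa$ with
$\deg(-K_Y)\leq\kappa$. The divisor $F_q$ is divisible by $m_q$, so
\begin{equation}\label{eq:deg}
m_q\leq\deg F\leq\frac{\kappa}{a}\qquad\text{for all }q\in\PP^1.
\end{equation}

\begin{lemma}\label{lem:cl}
There is an integer $h=h(n)>0$ that annihilates the torsion subgroup
of $\mathrm{Cl}(Y)$.
\end{lemma}

\begin{proof}
A class of order $l$ gives a connected cyclic \'etale cover of degree
$l$ of the smooth locus $Y_{\mathrm{reg}}$. The group
$H_1(Y_{\mathrm{reg}},\ZZ)$ is finite, because a resolution of $Y$ has
$b_1=0$ and its exceptional divisors are independent in cohomology.
This group equals $H_1(Y'_{\mathrm{reg}},\ZZ)$, which takes finitely
many values in a bounded family.
\end{proof}

\begin{proposition}\label{prop:large}
There are constants $\epsilon>0$ and $\tau$ such that, if
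$a<\epsilon$, then some point $p\in\PP^1$ satisfies
\begin{enumerate}
\item $\delta_p=0$, and $c_q\geq\epsilon$ for all $q\ne p$;
\item $|\mathrm{Tors}\,\Gamma_p|\leq\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:den}, the divisor $D_q=dc_qF_q$ is integral, and its
coefficients are at most $d$. So $c_q=\frac{u}{de}$ for positive
integers $u\leq d$ and $e$. These numbers accumulate only at $0$. By
\eqref{eq:cbf}, the number of points with $c_q<1$ is bounded, and
$\mu\in\frac1d\ZZ\cap[0,2]$ takes finitely many values.

Suppose that (1) fails for every $\epsilon$, and take counterexamples
for a sequence $\epsilon\to0$. Then $a\to0$. After passing to a
subsequence, $\mu$ and the number of points with $c_q<1$ are constant,
and each threshold is either constant or tends to $0$. Since $a\to0$,
formula \eqref{eq:cbf} shows that $a$ is exactly the sum of the
thresholds that tend to $0$. There is at least one of them because
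$a>0$, and there are at most two because $\mu\geq0$. If there is only
one, then (1) holds far along the sequence, contrary to our choice.

So $a=c_p+c_q$ for two distinct points. Then
$D_p+D_q\sim_\QQ-dK_Y$, and hence $\deg D_p$ and $\deg D_q$ are at
most $d\kappa$. The integral divisor
$(\deg D_q)D_p-(\deg D_p)D_q$ is $\QQ$-linearly trivial. By
Lemma~\ref{lem:cl}, its $h$-th multiple is the divisor of a rational
function. That function is constant on the general fiber, so it comes
from $\PP^1$. Its order at $p$ is the positive integer
$h(\deg D_q)\,dc_p$. Thus $c_p\geq1/(hd^2\kappa)$, which contradicts
$c_p\to0$. This proves (1).

Now $D_p\sim_\QQ-dK_Y$, so $\deg D_p\leq d\kappa$. Hence $Y'$,
together with the support of the proper transform of $D_p$, belongs to
a bounded family of pairs. After stratifying the parameter space, we
can choose simultaneous log resolutions of these pairs. They are good
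models, and on each of them $T_W$ is a union of components of the
resolved normal crossing divisor. So $T_W$ has one of finitely many
topological types, and (2) follows from Lemma~\ref{lem:tors}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $N=\max\{\kappa/\epsilon,\,1/\epsilon,\,\tau\}$, and suppose that
$m_q>N$. Then $a<\epsilon$ by \eqref{eq:deg}, and
$c_q\leq1/m_q<\epsilon$. So $q$ is the point $p$ of
Proposition~\ref{prop:large}. By Lemma~\ref{lem:top}, the group
$\Gamma_p$ surjects onto $\ZZ/m_p$, while its torsion subgroup has at
most $\tau<m_p$ elements. Hence $\Gamma_p$ is infinite, and
Theorem~\ref{thm:split} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $rK_Y$ be Cartier, and let $\M$ not be a twisted plane Halphen
pencil. Suppose that $a<\epsilon$, and let $p$ be as in
Proposition~\ref{prop:large}, so that $c_p=a$. By Lemma~\ref{lem:den},
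the divisor $rdaF_p$ is Cartier. Its pull-back to a resolution is
integral, so $rda\,m_p$ is a positive integer. Theorem~\ref{thm:main}
gives $m_p\leq N$. Therefore, in all cases,
$$
a\geq\min\Big\{\epsilon,\ \frac1{rdN}\Big\}.
$$
By \eqref{eq:deg}, the members of the pencil have bounded degree on
the bounded variety $Y'$. So these pencils are birationally bounded.

It remains to bound $r$ when $n=3$. Let $r_1,r_2,\ldots$ be the
indices of the points in the basket of singularities of $Y$. The
surface $F$ lies in the smooth locus of $Y$ and has trivial normal
bundle, so $-K_Y\cdot c_2(Y)=a\,c_2(F)\geq0$. The Riemann--Roch
formula \cite[\S10]{Re} gives
$$
24=24\chi(\OO_Y)=a\,c_2(F)+\sum_i\Big(r_i-\frac1{r_i}\Big).
$$
Thus $r_i\leq24$ for all $i$, and we may take
$r=\mathrm{lcm}(1,\ldots,24)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The general member of a twisted plane Halphen pencil dominates an
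elliptic curve. For $n=3$ it is therefore birational to an abelian or
a bielliptic surface, and (1) follows from Theorem~\ref{thm:finite}.

If $X$ carries a twisted plane Halphen pencil, then the map
$X\dasharrow Z/G$ has uniruled fibers and a base of dimension
$n-2\geq1$. The relative minimal model program turns it into a Mori
fiber space with base of positive dimension. So $X$ is not
birationally solid, and (2) follows from Theorem~\ref{thm:main}.

For (3), Theorem~\ref{thm:finite} and the previous paragraph bound
$1/a$. Run a $K_Y$-minimal model program. It ends with a Mori fiber
space, which is isomorphic to $X$ by rigidity. The program extracts no
divisors, so the proper transform of $\M$ on this copy of $X$ is
$\QQ$-linearly equivalent to $-\frac1aK_X$.
\end{proof}

\end{document}
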